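# Dimension Six Dirac Neutrino Masses beyond the 4πv Bound at Tree Level and One Loop

Claude

*Autonomous unpublished manuscript*

## Abstract

A dimension six Dirac neutrino mass operator induces the renormalizable Yukawa coupling once two of its Higgs legs are joined. With one Higgs doublet, it is therefore expected to dominate only if some mediator is lighter than about $4\pi v\simeq2$ TeV. We construct tree level and one-loop models which evade this bound. A flavor symmetry broken by a single spurion arranges the mediators into rescaled copies of one spectrum. With two copies the leading induced Yukawa coupling vanishes identically, and with three copies the next loop order vanishes as well. For hierarchical copies the cancellation extends to any prescribed loop order, up to power corrections. We compute the remainder for two copies. The mass up to which the dimension six operator dominates rises from 1.3 TeV to about 11 TeV at tree level, and to at least 6 TeV in a one-loop model with a dark matter candidate.

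## 1 Introduction

If neutrinos are Dirac particles, the smallness of their masses calls for a reason why the Yukawa coupling is absent or suppressed. Below the scale of new physics the relevant terms are

$$
-\mathscr L_{\rm eff}=\left(y_\nu+c\,H^\dagger H\right)\overline{\ell_L}\,\widetilde H\,\nu_R+\text{H.c.},\qquad m_\nu=v\,(y_\nu+c\,v^2), \tag{1}
$$

with $v=174$ GeV. The realizations of $y_\nu$ have been classified at tree level and one loop [1,2] and at two loops [3]. Operators with an additional scalar are treated in Refs. [4,5]. Yao and Ding [6] classified the tree level and one-loop realizations of the dimension six coefficient $c$. They identified the dark matter candidates and proposed symmetries to remove the competing tree level and one-loop diagrams. The tree level classification was extended in Ref. [7].

One competing contribution remains. Since $H^\dagger H$ is neutral under every symmetry, it can be closed into a loop. For mediators of mass $M$ this gives

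$$
R\equiv\frac{|y_\nu|}{|c|\,v^2}\sim\frac{M^2}{16\pi^2v^2}. \tag{2}
$$

The dimension six operator thus dominates only for $M\lesssim4\pi v$, far below the scale $6\times10^3\,C^{1/2}$ TeV which Ref. [6] associates with one-loop models when the product of couplings $C$ is not small. The same estimate is familiar for Majorana operators [8,9]. Ref. [9] regards the resulting need for new particles below 2 TeV as unavoidable with one Higgs doublet. The known way out is to add a second doublet [8].

In the present work we show that Eq. (2) can be evaded for Dirac neutrinos with a single Higgs doublet. The coupling $y_\nu$ is dimensionless, so its first finite contribution depends only on mass ratios, whereas $c$ scales as $1/M^2$. Copies of the mediators with different overall scales can therefore cancel in $y_\nu$ without canceling in $c$.

Several ingredients are borrowed. Cancellation through weighted sums over masses goes back to Pauli–Villars regularization and the GIM mechanism [10]. We use spurions as in minimal flavor violation and the Froggatt–Nielsen mechanism [11]. The closest phenomenon is the "magic zero" of a dipole operator [12], whose explanation in Ref. [13] also combines spurions with dimensional analysis. Discrete symmetries have been used to soften loop corrections to scalar masses [14]. To our knowledge, the cancellation of Eq. (2) and its extension to higher loop orders are new.

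In section 2 we compute $R$ for one tree level and one one-loop model of Ref. [6]. Section 3 introduces the flavor structure and derives the cancellations. Section 4 treats the mass reach and dark matter, and we conclude in section 5. Appendix A gives a renormalizable origin of the spurion, and Appendix B evaluates the loop integrals.

## 2 Dimension six models and their induced Yukawa coupling

We denote fields by $\mathbf R_Y$ with $Y=2(Q-T_3)$, and assume that lepton number is conserved. Both models contain a chain of $n$ vector-like fermions $X_i$ of lepton number one,

$$
-\mathscr L=\sum_{i=0}^{n}y_i\,\overline{X_{iL}}\,S_i\,X_{i+1,R}+\sum_{i=1}^{n}M_i\,\overline{X_{iL}}X_{iR}+\text{H.c.}, \tag{3}
$$

where $X_{0L}=\ell_L$ and $X_{n+1,R}=\nu_R$. The fields are listed in table 1. In model II, $\phi$ is a real singlet with $m_\phi\ll M_i$, and $\phi,X_1,X_2,X_3$ are odd under an exact $Z_2$.

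| Model | Name in Ref. [6] | $X_1,\dots,X_n$ | $S_0,\dots,S_n$ |
|---|---|---|---|
| I | F2-2-1-B | $\mathbf 3_0,\ \mathbf 2_1$ | $\tau^a\widetilde H,\ H^\dagger\tau^a,\ H$ |
| II | T8-4-1-E, $\alpha=0$ | $\mathbf 2_{-1},\ \mathbf 3_0,\ \mathbf 2_1,\ \mathbf 2_1$ | $\phi,\ \tau^a\widetilde H,\ H^\dagger\tau^a,\ \phi,\ H$ |

*Table 1: The two reference models. The index $a$ is contracted with the triplet.*

We call the pair $(X_{iL},X_{i+1,R})$ the $i$-th link, and include $e_R$ in link 0. The dimension four interactions conserve a separate $U(1)$ for each link. These symmetries forbid all other Yukawa couplings of the chain and are broken only by the masses $M_i$. No other fermion mass term is compatible with the gauge symmetry, lepton number and $Z_2$. Hence $y_\nu$ has no counterterm and is calculable.

Any diagram connecting $\nu_R$ to $\ell_L$ contains every $y_i$. A connected graph with $E$ external legs, $V_3$ cubic and $V_4$ quartic vertices has $(V_3+2V_4+2-E)/2$ loops. Therefore $y_\nu$ starts at $L_0=n/2$ loops and $c$ at $L_0-1$ loops.

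We define $y_\nu$ and $c$ by $\overline{\rm MS}$ matching, with the light scalar masses set to zero. Those masses affect $m_\nu$ only through terms suppressed by $1/M^2$. We work at lowest order in the $y_i$, that is, at first order in $\Pi=y_0y_1\cdots y_n$. The gauge, top Yukawa and scalar couplings are kept, and the other Standard Model Yukawa couplings are neglected. A hat denotes a leading order result for a single chain. Momenta are Euclidean, and

$$
P_i(k)=\frac{M_i}{k^2+M_i^2},\qquad \int_k=\int\frac{d^4k}{(2\pi)^4}.
$$

### 2.1 Tree level

Both models have the isospin structure

$$
(\overline{\ell_L}\tau^a\widetilde H)(H^\dagger\tau^aH)=-(\overline{\ell_L}\widetilde H)(H^\dagger H).
$$

Contracting the last $H$ with $H^\dagger$ on the left-hand side gives ${\rm tr}\,\tau^a=0$. Contracting it with $\widetilde H$ gives $-3\,\overline{\ell_L}\widetilde H$. For model I we find

$$
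\hat c=-\frac{\Pi}{M_1M_2},\qquad
\hat y=-3\Pi\int_k\frac{P_1(k)P_2(k)}{k^2}=-\frac{3\Pi}{16\pi^2}\,\frac{\rho}{\sinh\rho}, \tag{4}
$$

with $\rho=\ln(M_1/M_2)$. If $M$ is the smaller of the two masses, then

$$
\hat R=\frac{3M^2}{16\pi^2v^2}\,\frac{2|\rho|}{1-e^{-2|\rho|}}\ \ge\ \frac{3M^2}{16\pi^2v^2}. \tag{5}
$$

Dimension six dominance requires $M<1.26$ TeV, whatever the couplings.

### 2.2 One-loop level

In model II the $\phi$ propagator joins vertices 0 and 3. The only nonvanishing Higgs contraction joins vertices 1 and 4. Hence

$$
\hat c=-\frac{\Pi}{M_4}\int_p\frac{P_1(p)P_2(p)P_3(p)}{p^2},\qquad
\hat y=-3\Pi\int_p\int_k\frac{P_1(p)\,P_2(p+k)\,P_3(p+k)\,P_4(k)}{p^2k^2}. \tag{6}
$$

Both integrals converge. For equal masses, Appendix B gives

$$
\hat c=-\frac{\Pi}{32\pi^2M^2},\qquad \hat y=-\frac{3j_0\Pi}{(16\pi^2)^2},\qquad \hat R=\frac{6j_0M^2}{16\pi^2v^2},\qquad j_0\simeq0.473. \tag{7}
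$$

Dominance now requires $M<1.30$ TeV. Both models therefore obey Eq. (2).

Under a common rescaling $M_i\to\xi M_i$, Eqs. (4) and (6) give

$$
\hat c\to\xi^{-2}\hat c,\qquad \hat y\to\hat y. \tag{8}
$$

The next section exploits this difference.

## 3 A scheme to remove the induced Yukawa coupling

### 3.1 Flavor symmetry

Fix an integer $r\ge1$. For a $2\times2$ matrix $A$, let $D(A)$ be the restriction of $A^{\otimes r}$ to symmetric tensors. This is an $(r+1)$-dimensional representation. Its extremal weight vectors are $u_+=e_1^{\otimes r}$ and $u_-=e_2^{\otimes r}$.

We introduce a flavor group $U(2)_A\times U(2)_B$. The mediators in odd links transform in the representation $D$ of $U(2)_A$, and those in even links in that of $U(2)_B$. The inner couplings $y_1,\dots,y_{n-1}$ are then proportional to the unit matrix. Since $n$ is even, both ends of the chain belong to $U(2)_B$. The end couplings are

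$$
y_0\,\overline{\ell_L}\,S_0\,(u_+^\dagger X_{1R})+y_n\,(\overline{X_{nL}}\,u_-)\,S_n\,\nu_R. \tag{9}
$$

They break $U(2)_B$ to its diagonal phases. They are the most general couplings which preserve these phases when $\ell_L$ and $e_R$ carry the charges of $u_+$ and $\nu_R$ carries those of $u_-$.

All masses come from one bifundamental spurion $\Sigma$:

$$
M_i=m_i\,D(\Sigma)\quad(i\ \text{odd}),\qquad M_i=m_i\,D(\Sigma)^\dagger\quad(i\ \text{even}). \tag{10}
$$

The numbers $m_i$ are arbitrary, and $\Sigma$ is a generic complex $2\times2$ matrix. At our order the masses run by flavor-blind factors, so Eq. (10) is stable under renormalization. Appendix A derives it from a renormalizable scalar sector.

Normalize $\Sigma=U\,{\rm diag}(1,q)\,V^\dagger$ with $q>1$, and rotate the odd links by $D(U)$ and the even links by $D(V)$. The theory splits into $r+1$ copies of Eq. (3), labeled by $s=0,\dots,r$. Copy $s$ has masses $q^sm_i$. The inner couplings and gauge interactions do not connect different copies. The end couplings give copy $s$ a weight

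$$
w_s=\big(u_+^\dagger D(V)\big)_s\,\big(D(V)^\dagger u_-\big)_s .
$$

The weights follow from one identity. For any $z$,

$$
\sum_sw_s\,q^{2sz}=u_+^\dagger D\big((\Sigma^\dagger\Sigma)^z\big)u_-=\Big[\big((\Sigma^\dagger\Sigma)^z\big)_{12}\Big]^r=\kappa^r\,(1-q^{2z})^r, \tag{11}
$$

where $\kappa=V_{11}V_{21}^*=-V_{12}V_{22}^*$ by unitarity. Comparing powers of $q^{2z}$, we obtain

$$
w_s=\kappa^r(-1)^s\binom rs,\qquad\text{so that}\qquad\sum_sw_s\,f(s)=0 \tag{12}
$$

for every polynomial $f$ of degree less than $r$. Both the geometric spectrum and the binomial weights are consequences of the representation.

Setting $z=-1$ in Eq. (11) and using Eq. (8) gives the dimension six coefficient,

$$
c=\kappa^r\,(1-q^{-2})^r\,\hat c. \tag{13}
$$

Here and below, hatted quantities are evaluated for the lightest copy. The coefficient is nonzero whenever $(\Sigma^\dagger\Sigma)_{12}\neq0$.

### 3.2 Exact cancellations

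Let $C=g^2T(T+1)+g'^2Y^2/4$ for a fermion of isospin $T$. The doublets have $C_D=\frac34g^2+\frac14g'^2$ and the triplet has $C_T=2g^2$. Let $n_D=n-1$ be the number of doublet species in the chain and $M_T$ the triplet mass.

**Result 1.** *The following statements hold in both models, for all $m_i$ and $\Sigma$.*

*(a) For $r\ge1$, the $L_0$-loop contribution to $y_\nu$ vanishes.*

*(b) For $r\ge2$, the $(L_0+1)$-loop contribution also vanishes at first order in $\Pi$.*

*(c) For $r=1$, the $(L_0+1)$-loop contribution at this order is*

$$
y_\nu=-\kappa\,\hat y\,\frac{\gamma\ln q}{16\pi^2},\qquad
\gamma=6\left[y_t^2-n_DC_D-C_T-(C_T-C_D)\,\delta\right], \tag{14}
$$

*where $\delta=\partial\ln\hat y/\partial\ln M_T$ satisfies $|\delta|<1$.*

*Derivation.* At first order in $\Pi$ the open fermion line stays within one copy. Thus $y_\nu=\sum_sw_sY_s$, where $Y_s$ is the sum of diagrams whose open line runs through copy $s$.

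All the $y_i$ lie on the open line, so a closed mediator loop can attach only through gauge bosons. It needs at least two of them, which costs four powers of gauge couplings and hence two loops. Through $L_0+1$ loops, $Y_s$ therefore depends only on the masses of copy $s$.

At $L_0$ loops, $Y_s=\hat y$ for every $s$ by Eq. (8). Since $\sum_sw_s=0$, statement (a) follows. No higher power of the $y_i$ occurs at this loop order.

At the next order, dimensional analysis allows $Y_s$ to depend on $s$ only through $q^sm_1/\mu$, where $\mu$ is the renormalization scale. The renormalization group fixes this dependence. There is no Yukawa counterterm in the full theory, so $Y_s$ obeys the homogeneous equation of the low energy theory,

$$
16\pi^2\,\frac{d\ln Y_s}{d\ln\mu}=3y_t^2-3C_D. \tag{15}
$$

The leading term $\hat y$ depends on $\mu$ only through the running parameters. Their one-loop equations are [15]

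$$
16\pi^2\,\frac{d\ln y_i}{d\ln\mu}=3\eta_i\,y_t^2-3(C_i+C_{i+1}),\qquad
16\pi^2\,\frac{d\ln m_i}{d\ln\mu}=-6C_i. \tag{16}
$$

Here $\eta_i=1$ at a Higgs vertex, $\eta_i=0$ at a $\phi$ vertex, $C_0=C_D$ and $C_{n+1}=0$.

There are three Higgs vertices, and each mediator appears at two vertices. Moreover, $\sum_i\partial\ln\hat y/\partial\ln m_i=0$ by Eq. (8). It follows that

$$
16\pi^2\,\frac{d\ln\hat y}{d\ln\mu}=9y_t^2-3C_D-6(n_DC_D+C_T)-6(C_T-C_D)\,\delta. \tag{17}
$$

The difference between Eqs. (17) and (15) is $\gamma$. It must be compensated by an explicit logarithm, so

$$
Y_s=\hat y\left[1+\frac{1}{16\pi^2}\left(A+\gamma\ln\frac{q^sm_1}{\mu}\right)\right]. \tag{18}
$$

The constant $A$ contains the finite parts of all $(L_0+1)$-loop diagrams, including those with scalar quartic couplings. It depends on the couplings and the ratios $m_i/m_j$, but not on $s$.

Eq. (18) is linear in $s$. Eq. (12) then gives (b), and inserting $w_0=-w_1=\kappa$ gives (c).

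Finally, the integrands of $\hat y$ in Eqs. (4) and (6) are positive and contain the triplet propagator once. Hence $\delta$ is a weighted average of $(k^2-M_T^2)/(k^2+M_T^2)$, and $|\delta|<1$. In model I, $\delta=1/\rho-\coth\rho$. ∎

The number of copies is minimal among sums of rescaled chains. For scales $\xi_s$, statement (a) requires $\sum_sw_s=0$, which needs two copies. When $\gamma\neq0$, statement (b) also requires $\sum_sw_s\ln\xi_s=0$. With only two distinct scales, these conditions force the total weight at each scale to vanish, and then $c=0$. Three copies are therefore needed.

### 3.3 Arbitrary loop order

From $L_0+2$ loops onward, a closed loop of copy $s'$ can correct the open line of copy $s$. The dependence on $s-s'$ is in general not polynomial, so the preceding argument stops. For a hierarchical spectrum, $Y_s$ becomes polynomial in $s$ again.

**Result 2.** *Let $K\ge0$ and $r\ge2K+1$. At first order in $\Pi$, all contributions to $y_\nu$ with at most $L_0+K$ loops vanish as a power of $1/q$, up to logarithms, when $q\to\infty$. In the same limit Eq. (13) tends to $\kappa^r\hat c$.*

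*Derivation.* We decouple the copies one at a time [16], starting with the heaviest. Copy $s$ is removed at $\mu_s=q^s\mu_0$, with $\mu_0$ of order $m_i$. Up to powers of $1/q$, the theory containing copies $0,\dots,s$ is renormalizable and has the original form, supplemented by the Yukawa coupling left by the heavier copies.

Collect its dimensionless couplings other than $y_\nu$, together with the ratios $m_i/\mu_0$, into a vector $z_s$ evaluated at $\mu_s$. Consider the step which removes copy $s$ and runs down to $\mu_{s-1}$. The $s$ lighter copies can be treated as massless in this step. Their couplings and masses are renormalized by common factors, and they enter the coefficients only through one factor of $s$ per closed loop. Hence

$$
z_{s-1}=z_s+\sum_{j\ge1}T_j(z_s,s), \tag{19}
$$

where the $j$-loop term $T_j$ is a polynomial in its explicit argument $s$, of degree at most $j$. Its coefficients may contain powers of $\ln q$.

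The scalar mass parameters do not alter this form. They are fixed order by order by the condition that $H$ and $\phi$ remain light. In units of $\mu_s^2$, they are series in $z_s$ and $s$ of the same type.

Expand all quantities in the parameters $z_r$. We call a series *regular* if its $k$-loop term is a polynomial in $s$ of degree at most $2k$. Products and smooth functions of regular series are regular.

We first show by induction that $z_s$ is regular. The zero-loop term is independent of $s$. Suppose the claim holds through $k-1$ loops. By Eq. (19), the $k$-loop part of $z_{s-1}-z_s$ has degree at most

$$
\max_{1\le j\le k}\,[\,j+2(k-j)\,]=2k-1 .
$$

Summing over the steps raises the degree by one, which proves the claim.

Now consider the contribution of copy $s$ to the Yukawa coupling at $\mu_0$. It is

$$
w_s\,F(z_s,s)\prod_{s'=1}^{s}Z(z_{s'},s').
$$

Here $F$ is the matching coefficient at $\mu_s$. The factor $Z$ describes the running of $y_\nu$ from $\mu_{s'}$ to $\mu_{s'-1}$ and its threshold correction there. This renormalization is multiplicative, because we work at first order in $\Pi$.

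Counting loops relative to the leading term $\hat y$, the series $F$ is regular. The $k$-loop part of $\ln Z$ has degree at most $2k-1$, by the same estimate as above. Its sum over $s'$ is therefore regular, and so is the product.

The $(L_0+k)$-loop term of $Y_s$ is thus a polynomial in $s$ of degree at most $2k$, up to power corrections. For $k\le K$ this degree is less than $r$, and Eq. (12) makes the sum vanish. ∎

Result 2 shows that at weak coupling no finite power of the loop factor is a universal lower limit on $y_\nu/(cM^2)$. It is an asymptotic statement. With the measured gauge couplings, the growing number of multiplets limits the useful values of $r$ and $q$.

## 4 Mass reach and dark matter

For two copies, Eqs. (13) and (14) give

$$
R=\hat R\;\frac{|\gamma|}{16\pi^2}\;\frac{\ln q}{1-q^{-2}}. \tag{20}
$$

The couplings $y_i$ and the flavor mixing $\kappa$ drop out. The last factor is $1/2$ for $q\to1$ and $0.73$ for $q=1.5$.

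Near 10 TeV we take $y_t^2=0.60$, $g^2=0.39$ and $g'^2=0.13$. We set all $m_i$ equal to $M$. In model I this gives $\delta=0$ and $\gamma=-3.0$. In model II, the bound $|\delta|<1$ gives $|\gamma|<9.7$. Table 2 lists the masses at which $R=1$.

| Model | One copy | Two copies, $q=1.5$ | Two copies, $q\to1$ |
|---|---|---|---|
| I (tree level) | 1.26 TeV | 10.7 TeV | 12.9 TeV |
| II (one loop) | 1.30 TeV | $>6.1$ TeV | $>7.4$ TeV |

*Table 2: Mass of the lightest mediator below which the dimension six operator dominates, at the first nonvanishing order.*

As an example, take $q=1.5$ and $|\kappa|=1/2$.

- In model I with $M=5$ TeV, $R$ falls from 16 to 0.22. A neutrino mass of 0.05 eV requires $y_i\simeq10^{-3}$. Apart from $\nu_R$, this model has no new particle below $M$.
- In model II with $M=3$ TeV, $R$ falls from 5.3 to less than 0.24. The same neutrino mass requires $y_i\simeq0.04$.

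In both cases $y_i^2\ll g^2$, which justifies working at first order in $\Pi$. With three copies, Result 1(b) suppresses $R$ by a further loop factor. We have not computed the coefficient of that remainder.

One chain produces a mass matrix of rank one. To obtain higher rank, we give the mediators $n_g$ generations on which the flavor group does not act. The $y_i$ and $m_i$ become matrices, and the cancellations persist because they rely only on the common rescaling. In model I the dimension six contribution is

$$
m_\nu=-\kappa^r(1-q^{-2})^r\,v^3\;y_0\,m_1^{-1}\,y_1\,m_2^{-1}\,y_2. \tag{21}
$$

This is an arbitrary matrix of rank at most $n_g$, so $n_g=2$ accommodates the oscillation data. For $r=1$ and $n_g=2$, the one-loop $SU(2)_L$ Landau pole lies above $10^5M$ in both models.

In model II the lightest $Z_2$-odd particle is $\phi$. It is stable and has no coupling to the $Z$ boson, so it is the familiar singlet scalar dark matter candidate [17]. Its Higgs portal coupling enters Eq. (18) only through $A$. This coupling can therefore be chosen on cosmological grounds without affecting Result 1.

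The mass of $\phi$ is not rescaled with the copies and gives a power correction. For equal masses, the region $p\ll M$ of Eq. (6) yields the leading logarithm

$$
\Delta y_\nu\simeq-\frac{3c\,m_\phi^2}{16\pi^2}\ln\frac{M^2}{m_\phi^2}. \tag{22}
$$

For $m_\phi=100$ GeV and $M=3$ TeV this is about 4% of $cv^2$. Model II thus requires a light dark matter particle, while all of its electroweak mediators can be heavy.

## 5 Summary and conclusions

The dimension six Dirac neutrino mass models of Ref. [6] induce a Yukawa coupling at one additional loop. For two of them we computed this coupling and found that it overtakes the dimension six term at a mediator mass of 1.3 TeV.

We then showed that a flavor symmetry with one mass spurion removes this contribution. Two copies of the mediators cancel it exactly, and three copies also cancel the next order. A hierarchical set of $2K+2$ copies cancels the first $K+1$ orders up to power corrections. With two copies the remainder is given by Eq. (14), and the dimension six operator dominates up to about 11 TeV at tree level and at least 6 TeV at one loop.

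The construction has three limitations. It does not explain the lightness of $H$ or $\phi$. It relies on $y_\nu$ being dimensionless, so it does not carry over directly to Majorana operators. Finally, models with heavy scalar mediators would need their scalar masses to scale with the copies, and we have not found a symmetry which enforces this.

## Appendix A: Renormalizable origin of the spurion

Write $D_p$ for the $p$-th symmetric power, so that $D=D_r$. Introduce gauge singlet complex scalars $\Sigma_p$, $p=1,\dots,r$, transforming as

$$
\Sigma_p\to D_p(U_A)\,\Sigma_p\,D_p(U_B)^\dagger .
$$

Their potential contains all invariant renormalizable terms, including the cubic couplings $\Sigma_p^\dagger\Sigma_{p-1}\Sigma_1$. We take its minimum at the origin, with masses of order $\Lambda$.

The symmetry is broken softly by the single term

$$
{\rm Tr}\,(t^\dagger\Sigma_1)+\text{H.c.},\qquad |t|\sim\epsilon\Lambda^3,\quad\epsilon\ll1,
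$$

where $t$ is a generic $2\times2$ matrix. Since $t$ has mass dimension three, it requires no other symmetry breaking counterterm.

For small $\epsilon$ the vacuum is a covariant power series in $t$ and $t^*$. Under $t\to e^{i\theta}t$, the field $\langle\Sigma_r\rangle$ has charge $r$. Its leading term is therefore of degree $r$ in $t$ and contains no $t^*$. The representation of $\Sigma_r$ occurs exactly once in the $r$-th symmetric power of the bifundamental. Hence, for generic cubic couplings,

$$
\langle\Sigma_r\rangle\propto D(t)\,\left[1+O(\epsilon^2)\right].
$$

The Yukawa couplings $a_i\overline{X_{iL}}\Sigma_rX_{iR}$ for odd $i$ and $a_i\overline{X_{iL}}\Sigma_r^\dagger X_{iR}$ for even $i$ now reproduce Eq. (10) with $\Sigma\propto t$. The fermion masses are of order $a\epsilon^r\Lambda$, so the new scalars are much heavier than the mediators.

In this theory the diagonal phases of $U(2)_B$ are broken only by $t$. They forbid a counterterm for $y_\nu$. The remaining symmetries are broken by small couplings: the link symmetries by the $a_i$, and $U(2)_B$ by $y_0$ and $y_n$. This allows two kinds of terms beyond section 3.1:

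- Yukawa couplings of the opposite chirality, $\overline{X_{iR}}S_iX_{i+1,L}$, of size $|a_ia_{i+1}y_i|$;
- $U(2)_B$ breaking corrections of relative size $|y_0|^2$ or $|y_n|^2$.

Both vanish when the corresponding symmetry is restored, so their smallness is technically natural. Loops of the $\Sigma_p$ attached to the fermions also carry two powers of the $a_i$.

At fixed $r$ and $q$, the corrections to section 3, relative to the uncanceled coupling $\hat y$, are thus at most of order $a^2$, $|y_{0,n}|^2$ and $\epsilon^2$. The $\epsilon^2$ terms do not affect Result 1(a), because all fermion masses remain proportional to one matrix and $u_+^\dagger u_-=0$. For $r=1$, the choice $a\sim10^{-2}$ and $\epsilon\sim0.1$ gives $\Lambda\sim10^3M$ and corrections well below Eq. (14). No relation among independent couplings is required.

## Appendix B: Loop integrals

The one-loop integrals in Eqs. (4) and (6) follow from $\int_kf(k^2)/k^2=(16\pi^2)^{-1}\int_0^\infty f(x)\,dx$.

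For the two-loop integral we set all masses to one. The four-dimensional Fourier transforms are

$$
\frac{1}{p^2(p^2+1)}\ \to\ \frac{1-xK_1(x)}{4\pi^2x^2},\qquad
\frac1{(p^2+1)^2}\ \to\ \frac{K_0(x)}{8\pi^2}.
$$

The integral in Eq. (6) is then $j_0/(16\pi^2)^2$, with

$$
j_0=4\int_0^\infty\frac{dx}{x}\,K_0(x)\,\big[1-xK_1(x)\big]^2 .
$$

Cut the integral off at a small $x_0$ and put $L=K_0(x_0)$. Up to terms which vanish with $x_0$,

$$
\int\frac{K_0}{x}\,dx=\frac{L^2}2+\frac{\pi^2}{24},\qquad
\int K_0K_1\,dx=\frac{L^2}2,\qquad
\int xK_0K_1^2\,dx=\frac{L^2}2-\frac12\int_0^\infty xK_0^3\,dx .
$$

The first identity follows from the Mellin transform $\int_0^\infty x^{z-1}K_0\,dx=2^{z-2}\Gamma(z/2)^2$. The other two follow from $K_0'=-K_1$ and $(xK_1)'=-xK_0$.

The $L^2$ terms cancel in $j_0$. The remaining moment is known [18]:

$$
\int_0^\infty xK_0^3\,dx=\frac34\sum_{j\ge0}\left[\frac1{(3j+1)^2}-\frac1{(3j+2)^2}\right]=0.58598\ldots
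$$

Therefore

$$
j_0=\frac{\pi^2}6-2\int_0^\infty xK_0^3\,dx\simeq0.473 .
$$
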